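# A short proof of the Riemann–Hilbert characterization of Hankel composition determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bothner proved that the Fredholm determinant of a product of two Hankel operators is characterized by a Riemann–Hilbert problem of Zakharov–Shabat type. We give a short, self-contained proof. The resolvent equations, written as a coupled pair and read on the whole real line, have the jump condition as their Fourier transform. The determinant formulas follow by differentiating the endpoint of an integral. The argument needs fewer hypotheses than the original, gives asymptotics that are uniform in all directions, and proves the converse.

## 1. Statement

Let $\mathbb R_+=(0,\infty)$ and $\langle u,v\rangle=\int_0^\infty uv$, with no complex conjugation. For $\phi,\psi:\mathbb R\to\mathbb C$ write $\phi_t(x)=\phi(x+t)$ and $\psi_t(x)=\psi(x+t)$. We always assume at least one of the following.

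* **(W)** $\phi,\psi\in W^{1,1}(\mathbb R)$. We take the continuous representatives, which are bounded and hence in $L^2(\mathbb R)$.
* **(HS)** $\phi,\psi$ are continuous and $\int_0^\infty x\,(|\phi(x)|^2+|\psi(x)|^2)\,dx<\infty$.

For $u\in L^2(\mathbb R_+)$ put
$$
(M_tu)(x)=\int_0^\infty\phi(x+y+t)u(y)\,dy,\qquad (N_tu)(x)=\int_0^\infty\psi(x+y+t)u(y)\,dy .
$$
These formulas define continuous functions of $x$ on all of $\mathbb R$. As operators on $L^2(\mathbb R_+)$, $M_t$ and $N_t$ are bounded under (W), by Young's inequality, and Hilbert–Schmidt under (HS). The operators $K_t=M_tN_t$ and $K_t^*=N_tM_t$ are transposes of each other with respect to $\langle\cdot,\cdot\rangle$.

When $I-K_t$ is invertible, set
$$
Q=(I-K_t)^{-1}\phi_t,\qquad Q^*=(I-K_t^*)^{-1}\psi_t,\qquad P=M_tQ^*,\qquad P^*=N_tQ .
$$
Thus
$$
\begin{cases}Q=\phi_t+M_tP^*,\\ P^*=N_tQ,\end{cases}
\qquad\qquad
\begin{cases}P=M_tQ^*,\\ Q^*=\psi_t+N_tP.\end{cases}
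\tag{1}
$$
The right-hand sides extend all four functions continuously to $\mathbb R$, and we always use these extensions. Their values at the origin are
$$
q_0:=Q(0),\qquad q_0^*:=Q^*(0),\qquad p_0:=\langle Q,\psi_t\rangle=P^*(0),\qquad p_0^*:=\langle Q^*,\phi_t\rangle=P(0).
$$
Transposition gives $p_0=p_0^*$.

Under (W), write $\hat u(z)=\int_{\mathbb R}e^{izx}u(x)\,dx$ and
$$
\rho_1(z)=-i\,\widehat{\phi_t}(-z),\qquad \rho_2(z)=i\,\widehat{\psi_t}(z).
$$
In the notation of [B], $\rho_1=r_1e^{itz}$ and $\rho_2=r_2e^{-itz}$.

**Riemann–Hilbert problem (RHP).** Find a $2\times2$ matrix function $X$, analytic in the upper and lower half-planes and continuous up to $\mathbb R$ from each side, such that $X(z)\to\mathbb I$ as $z\to\infty$ and
$$
X_+=X_-J\quad\text{on }\mathbb R,\qquad J=\begin{pmatrix}1-\rho_1\rho_2&-\rho_2\\ \rho_1&1\end{pmatrix}.
$$

**Theorem 1.** *Assume (W) and fix $t\in\mathbb R$. The RHP is solvable if and only if $I-K_t$ is invertible on $L^2(\mathbb R_+)$. The solution is then unique, and*
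$$
\lim_{z\to\infty}z\,(X(z)-\mathbb I)=X_1:=\begin{pmatrix}-ip_0&q_0^*\\ q_0&ip_0^*\end{pmatrix}
\tag{2}
$$
*uniformly in both closed half-planes.*

**Theorem 2.** *Assume (HS) and let $F(t)=\det(I-K_t)$. On the open set where $F\neq0$,*
$$
F'/F=p_0,\qquad (F'/F)'=-q_0q_0^* .
$$
*Hence, if (W) also holds, $(\ln F)'=iX_1^{11}$ and $(\ln F)''=-X_1^{12}X_1^{21}$.*

## 2. Previous work and what is new

Bertola and Cafasso [BC] and Baik and Bothner [BB] treated particular kernels with contour integral representations, by conjugating them to integrable operators. Krajenbrink [K] found the general correspondence, at a formal level, for real, smooth, rapidly decaying $\phi=\psi$.

The best previous result I know is Bothner's [B, Theorem 2.7, Lemma 2.2, Corollary 2.9]. It is the version invoked in the recent paper [BJ], and I know of no other proof of it. Bothner obtains unique solvability and (2), along non-horizontal directions, when $I-K_t$ is invertible. He assumes (W) and (HS), and in addition, for $f=\phi,\psi$,
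$$
f\in C^1(\mathbb R),\quad f'\in L^\infty(\mathbb R_+),\quad \int_0^\infty x|f'(x+t)|^2dx<\infty,\quad \int_0^\infty\|f_{t+x}\|_{L^2(\mathbb R_+)}\,dx<\infty .
\tag{3}
$$
His determinant formulas also assume that several families of functions are $L^2$-dominated.

The contribution of this note is a simpler proof. It also removes (3) and the domination hypotheses, removes (HS) from Theorem 1, and adds the converse and the uniformity in (2).

The proof in [B] applies the resolvent to $z$-dependent solutions of two auxiliary differential equations. Here the resolvent acts only on $\phi_t$ and $\psi_t$, and $z$ enters afterwards through a Fourier integral. This changes each part of the argument.

| Task | In [B] | Here |
|---|---|---|
| Analyticity | Hölder estimates and an approximation of point evaluation | Immediate from the formula |
| Jump | Eight boundary values and two resolvent lemmas (A.1, A.2) | Two Fourier transforms |
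| Behaviour at infinity | Plancherel estimates (Proposition 4.2) | One integration by parts |
| $(\ln F)''$ | Derivatives of $\phi,\psi$ and a commutator computation | Differentiation of an endpoint |

The ingredients are classical.

* System (1) is the Gelfand–Levitan–Marchenko system. In inverse scattering it is customarily *derived from* the scattering relations or a Riemann–Hilbert problem by Fourier transformation; see [FT, Part I, Chapter II] and [M, §5]. We run that derivation backwards, which requires no potential, Jost solutions or singular integral operators.
* The converse is in the spirit of Gohberg–Krein factorization theory. A related invertibility criterion is [HKS, Theorem 1.1].
* The identity $\dot P=-q_0^*Q$ in Section 4 is due to Tracy and Widom [TW] for the Airy kernel; see [D, Lemma 4.1]. It is also a form of Pöppe's product rule; see [BM, Lemma 1].

None of these results is assumed below. We use only textbook analysis and the basic properties of Fredholm determinants recalled in Section 4.

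## 3. Proof of Theorem 1

For $u\in L^1(\mathbb R)$ define
$$
Lu(z)=\int_0^{\pm\infty}e^{izx}u(x)\,dx\qquad\text{for }\pm\operatorname{Im}z>0 .
$$
This function is analytic off $\mathbb R$ and continuous up to $\mathbb R$ from each side. Its boundary values satisfy $L_+u-L_-u=\hat u$. By the Riemann–Lebesgue lemma it tends to $0$ at infinity, uniformly in the closed half-planes. If $u\in W^{1,1}(\mathbb R)$, integration by parts gives
$$
z\,Lu(z)=iu(0)+iL(u')(z)=iu(0)+o(1).
\tag{4}
$$

**Lemma.** *Let $a,b\in\mathbb C$, and let $u,v\in L^2(\mathbb R_+)$ satisfy*
$$
u=b\,\phi_t+M_tv,\qquad v=a\,\psi_t+N_tu .
\tag{5}
$$
*Extend $u,v$ to $\mathbb R$ by these formulas. Then $u,v\in W^{1,1}(\mathbb R)$, and the row vector*
$$
Y(z)=\big(\,i\,[a+Lu(-z)],\ \ b+Lv(z)\,\big)
$$
*satisfies $Y_+=Y_-J$.*

*Proof.* Choose $T>0$ with $\int_T^\infty(|\phi_t|+|\psi_t|)\le\frac12$. Let $A,B$ be the operators obtained from $M_t,N_t$ by restricting their kernels to $x+y>T$. By Young's inequality they have norm at most $\frac12$ on both $L^1(\mathbb R_+)$ and $L^2(\mathbb R_+)$.

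The functions $(M_t-A)v$ and $(N_t-B)u$ are square integrable and vanish for $x>T$. By (5), the components of $(u-Av,\,v-Bu)$ therefore lie in $L^1(\mathbb R_+)\cap L^2(\mathbb R_+)$. The Neumann series that recovers $(u,v)$ from this pair converges in both norms, so $u,v\in L^1(\mathbb R_+)$. Each of $M_tv$ and $N_tu$ is now the convolution of a $W^{1,1}$ function with an $L^1$ function. Hence $u,v\in W^{1,1}(\mathbb R)$.

Take the Fourier transform of (5) over $\mathbb R$. For real $z$, Fubini's theorem gives
$$
\hat u(-z)=\widehat{\phi_t}(-z)\,\big[b+L_+v(z)\big],\qquad
\hat v(z)=\widehat{\psi_t}(z)\,\big[a+L_+u(-z)\big].
$$
The components of $Y$ have boundary values $Y^1_\pm(z)=i[a+L_\mp u(-z)]$ and $Y^2_\pm(z)=b+L_\pm v(z)$. So these two identities say
$$
Y^1_+-Y^1_-=\rho_1Y^2_+,\qquad Y^2_+-Y^2_-=-\rho_2Y^1_- .
$$
Substituting the second into the first gives $Y_+=Y_-J$. ∎

**Existence and asymptotics.** Suppose $I-K_t$ is invertible. By (1), the Lemma applies to $(a,b,u,v)=(-i,0,-iP,-iQ^*)$ and to $(0,1,Q,P^*)$. The two resulting rows form the solution
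$$
X(z)=\mathbb I+\begin{pmatrix}LP(-z)&-i\,LQ^*(z)\\ i\,LQ(-z)&LP^*(z)\end{pmatrix}.
\tag{6}
$$
Applying (4) to each entry, and recalling that $p_0=p_0^*$, gives (2).

**Uniqueness.** Let $X$ be any solution. Since $\det J=1$, the theorems of Morera and Liouville give $\det X\equiv1$. Let $Y$ be a row vector with the same analyticity, continuity and jump, and with a limit $Y(\infty)$. Then $YX^{-1}$ has no jump, so the same two theorems give
$$
Y=Y(\infty)\,X.
\tag{7}
$$
Applied to the rows of a second solution, this proves uniqueness.

**Converse.** Suppose the RHP is solvable and $u=K_tu$ with $u\in L^2(\mathbb R_+)$. Apply the Lemma with $a=b=0$ and $v=N_tu$. Then $Y(\infty)=0$, so $Y=0$ by (7). Hence $\hat u=0$ and $u=0$.

The operator $M_t$ is compact, because $M_t-A$ is Hilbert–Schmidt and $\|A\|\to0$ as $T\to\infty$. So $K_t$ is compact, and $I-K_t$ is invertible by the Fredholm alternative. ∎

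**Remark on boundary values.** In [B], $X_\pm$ are written as vertical limits, and the uniqueness proof there uses their convergence in $L^2_{\rm loc}$. Some requirement beyond pointwise vertical convergence is necessary, since $e^{-1/z^4}X(z)$ also has continuous vertical limits. Theorem 1 holds equally with the $L^2_{\rm loc}$ convention. The solution (6) satisfies it, and in the uniqueness argument $\det X$ and $YX^{-1}$ then have boundary values in $L^1_{\rm loc}$, which suffices for Morera's theorem.

## 4. Proof of Theorem 2

We use two standard facts about trace class operators (see [S]). First, $\det(I-K)\ne0$ exactly when $I-K$ is invertible. Second, if $K_t$ is $C^1$ in trace norm, then $F'/F=-\operatorname{tr}\big((I-K_t)^{-1}\dot K_t\big)$ wherever $F\neq0$. A dot denotes $d/dt$.

Let $f\otimes g$ be the operator $u\mapsto\langle g,u\rangle f$. By (HS), the maps $s\mapsto\phi_s$ and $s\mapsto\psi_s$ are continuous into $L^2(\mathbb R_+)$. Their norms, like $\phi$ and $\psi$ themselves, are square integrable at $+\infty$. All the integrals below therefore converge absolutely and have continuous integrands.

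The kernel of $K_t$ is $\int_t^\infty\phi(x+s)\psi(s+y)\,ds$. Thus, in trace norm,
$$
K_t=\int_t^\infty\phi_s\otimes\psi_s\,ds,\qquad \dot K_t=-\phi_t\otimes\psi_t .
$$
It follows that $F'/F=\langle Q,\psi_t\rangle=p_0=P(0)$.

Next, the second system in (1) reads
$$
P(x)=\int_t^\infty\phi(x+s)\,\big[\psi(s)+\langle\psi_s,P\rangle\big]\,ds,\qquad x\ge0 .
\tag{8}
$$
In particular $P=(I-K_t)^{-1}\int_t^\infty\psi(s)\phi_s\,ds$ is a $C^1$ function of $t$ with values in $L^2(\mathbb R_+)$. At $x=0$, equation (8) becomes
$$
p_0=\int_t^\infty\phi(s)\psi(s)\,ds+\Big\langle\int_t^\infty\phi(s)\psi_s\,ds,\ P\Big\rangle .
\tag{9}
$$
At the endpoint $s=t$, the bracket in (8) equals $Q^*(0)=q_0^*$. Differentiating (8) in $L^2(\mathbb R_+)$ and (9) as a scalar identity, we obtain
$$
\dot P=-q_0^*\,\phi_t+K_t\dot P,\qquad \dot p_0=-q_0^*\,\phi(t)+(K_t\dot P)(0).
$$
The first equation gives $\dot P=-q_0^*Q$. The second then gives
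$$
\dot p_0=-q_0^*\,(\phi_t+K_tQ)(0)=-q_0^*q_0 .
$$
The formulas in terms of $X_1$ follow from (2). ∎

## 5. Two consequences

The main proof is complete. We now deduce the higher-order expansion and the multiplicative version in [B].

### Higher coefficients

Following [B], set
$$
q_k=\big((I-K_t)^{-1}\phi_t^{(k)}\big)(0),\qquad p_k=\big\langle(I-K_t)^{-1}\phi_t^{(k)},\psi_t\big\rangle,
$$
and define $q_k^*,p_k^*$ by exchanging $\phi$ and $\psi$. The next statement contains [B, Corollary 2.10].

**Corollary 3.** *If $\phi,\psi\in W^{n,1}(\mathbb R)$ with $n\ge1$, and $I-K_t$ is invertible, then uniformly as $z\to\infty$,*
$$
X(z)=\mathbb I+\sum_{k=0}^{n-1}\begin{pmatrix}(-i)^{k+1}p_k&i^kq_k^*\\ (-i)^kq_k&i^{k+1}p_k^*\end{pmatrix}z^{-k-1}+o(z^{-n}).
$$

*Proof.* The convolution argument in the Lemma puts $P,Q,P^*,Q^*$ in $W^{n,1}(\mathbb R)$. For $u$ in that space, iterating (4) gives
$$
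Lu(z)=\sum_{k<n}(i/z)^{k+1}u^{(k)}(0)+o(z^{-n}).
$$
It remains to identify the derivatives at $0$ in (6). Fix $k<n$, and put $h=\phi_t^{(k)}$ and $w=(I-K_t)^{-1}h$. By (1), $P^*=(I-K_t^*)^{-1}N_t\phi_t$. Differentiating (1) in $x$ and transposing gives
$$
P^{(k)}(0)=\langle h,Q^*\rangle=\langle w,\psi_t\rangle=p_k,
$$
$$
Q^{(k)}(0)=h(0)+\langle h,P^*\rangle=h(0)+\langle N_tw,\phi_t\rangle=(h+K_tw)(0)=q_k .
$$
The starred identities follow by symmetry. ∎

### Multiplicative kernels

Let $f,g$ be locally absolutely continuous on $\mathbb R_+$, with
$$
\int_0^\infty\big(|h(x)|+|xh'(x)|\big)\,x^{-1/2}\,dx<\infty\qquad\text{for }h=f,g .
$$
For $s>0$, let $\tilde K_s$ be the operator on $L^2(0,1)$ with kernel $s\int_0^1f(sxw)g(swy)\,dw$, and let $\tilde K_s^*$ be its transpose. When $I-\tilde K_s$ is invertible, put
$$
\tilde Q=(I-\tilde K_s)^{-1}f(s\,\cdot),\qquad \tilde q=\tilde Q(1),
$$
$$
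\tilde q^*=s\big((I-\tilde K_s^*)^{-1}g(s\,\cdot)\big)(1),\qquad \tilde p=s\int_0^1\tilde Q(x)g(sx)\,dx .
$$
Consider the RHP for $\tilde X(\lambda)$ on the line $\frac12+i\mathbb R$, with the $+$ side on the left, normalization $\tilde X(\infty)=\mathbb I$, and jump
$$
\tilde J=\begin{pmatrix}1-\tilde r_1\tilde r_2&-\tilde r_2s^{\lambda}\\ \tilde r_1s^{-\lambda}&1\end{pmatrix},\qquad
\tilde r_1=\int_0^\infty y^{\lambda-1}f(y)\,dy,\qquad \tilde r_2=\int_0^\infty y^{-\lambda}g(y)\,dy .
$$
The following contains [B, Theorem 2.28 and Corollary 2.30].

**Corollary 4.** *This problem is solvable if and only if $I-\tilde K_s$ is invertible. The solution is then unique, and*
$$
\lim_{\lambda\to\infty}\lambda(\tilde X(\lambda)-\mathbb I)=\tilde X_1:=\begin{pmatrix}\tilde p&\tilde q^*\\-\tilde q&-\tilde p\end{pmatrix}.
$$
*If also $\int_0^1(|f|^2+|g|^2)\ln(1/x)\,dx<\infty$, then wherever $\tilde F(s)=\det(I-\tilde K_s)$ is nonzero,*
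$$
s\partial_s\ln\tilde F=-\tilde X_1^{11},\qquad (s\partial_s)^2\ln\tilde F=\tilde X_1^{12}\tilde X_1^{21}.
$$

*Proof.* We use the change of variables suggested in the last remark of [B, §2]. Put
$$
(Uh)(x)=e^{-x/2}h(e^{-x}),\qquad \phi=Uf,\qquad \psi=Ug,\qquad s=e^{-t},\qquad \lambda=\tfrac12+iz .
$$
The two integrability hypotheses become (W) and (HS).

The map $U:L^2(0,1)\to L^2(\mathbb R_+)$ is unitary and preserves the bilinear pairing. It satisfies $U\tilde K_sU^{-1}=K_t$ and $U[f(s\,\cdot)]=s^{-1/2}\phi_t$, and likewise with $f$ and $g$ exchanged. Hence
$$
\tilde q=s^{-1/2}q_0,\qquad \tilde q^*=s^{1/2}q_0^*,\qquad \tilde p=p_0 .
$$
Substituting $y=e^{-x}$ gives $\tilde r_1s^{-\lambda}=is^{-1/2}\rho_1(z)$ and $\tilde r_2s^\lambda=-is^{1/2}\rho_2(z)$. Thus $\tilde J(\lambda)=DJ(z)D^{-1}$ with $D=\operatorname{diag}(s^{1/2},i)$.

Solutions of the two problems therefore correspond under $\tilde X(\lambda)=DX(z)D^{-1}$, and $\tilde X_1=iDX_1D^{-1}$. Now apply Theorems 1 and 2, using $\tilde F(s)=F(t)$ and $s\partial_s=-\partial_t$. ∎

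## References

[B] T. Bothner, *A Riemann–Hilbert approach to Fredholm determinants of Hankel composition operators: scalar-valued kernels*, J. Funct. Anal. 285 (2023), 110160; arXiv:2205.15007.

[BB] J. Baik and T. Bothner, *The largest real eigenvalue in the real Ginibre ensemble and its relation to the Zakharov–Shabat system*, Ann. Appl. Probab. 30 (2020).

[BC] M. Bertola and M. Cafasso, *The transition between the gap probabilities from the Pearcey to the Airy process: a Riemann–Hilbert approach*, Int. Math. Res. Not. (2012).

[BJ] T. Bothner and A. Jaconelli, *On Fredholm Pfaffians and Riemann–Hilbert problems*, arXiv:2511.23362.

[BM] G. Blower and S. J. A. Malham, *The algebraic structure of the non-commutative nonlinear Schrödinger and modified Korteweg–de Vries hierarchy*, arXiv:2303.07324.

[D] S. Delvaux, *The tacnode kernel: equality of Riemann–Hilbert and Airy resolvent formulas*, arXiv:1211.4845.

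[FT] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.

[HKS] S. ter Horst, M. A. Kaashoek and F. van Schagen, *The twofold Ellis–Gohberg inverse problem in an abstract setting and applications*, arXiv:1804.08520.

[K] A. Krajenbrink, *From Painlevé to Zakharov–Shabat and beyond: Fredholm determinants and integro-differential hierarchies*, arXiv:2008.01509.

[M] C. van der Mee, *Matrix Zakharov–Shabat systems with zero diagonal entry*, arXiv:2511.15348.

[S] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Amer. Math. Soc., 2005.

[TW] C. A. Tracy and H. Widom, *Level-spacing distributions and the Airy kernel*, Comm. Math. Phys. 159 (1994), 151–174.
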